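\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\Fib}{\mathfrak{F}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\In}{In}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\QED}{\ \ $\Box$\par\medskip}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nikulin and Saito showed that connected components of moduli of
non-degenerate real K3 surfaces with a non-symplectic involution are
classified by integral involutions of the homology lattice. A short proof is
given. After a change of marking, any two generic periods are joined by two
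geodesic segments along which the surface stays non-degenerate. No description
of the moduli space or of its discriminant is needed.

The original proof tacitly identifies complex conjugate surfaces. We make this
convention explicit and show by an example that it cannot be dropped in general.
\end{abstract}

\title{A short proof of the Nikulin--Saito theorem on real K3 surfaces with
non-symplectic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface and $\omega_X$ a non-zero holomorphic $2$-form on it.
A holomorphic involution $\tau$ of $X$ is called non-symplectic if it changes
the sign of $\omega_X$. We are concerned with triplets $(X,\tau,\varphi)$ in
which $\varphi$ is an anti-holomorphic involution commuting with such a $\tau$.
The type $(S,\theta)$ of a triplet consists of the lattice $S$ of
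$\tau$-invariant homology classes and of the action $\theta$ of $\varphi$ on it.

The main result of Nikulin and Saito \cite[Theorem 1]{NS} says that
{\it connected components of moduli of non-degenerate triplets of a given type
correspond bijectively to isomorphism classes of the actions of $\varphi$ on
$H_2(X,\bz)$.} On both sides, isomorphisms must act on $S$ through a certain
reflection group $G$. This theorem underlies the classifications of real curves
on rational surfaces in \cite{NS} and \cite{NS2}.

The proof in \cite{NS} follows Nikulin's treatment of real polarized K3 surfaces
\cite[Theorem 3.10.1]{N79}. Periods lie in a product of two hyperbolic spaces.
One takes fundamental chambers for the $(-2)$-reflections and removes a locally
finite family of subspaces of codimension two. Then one repeats both steps with
$(-4)$-vectors, and checks by cases that each remaining period admits the
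required polarization. For related uses of this scheme see \cite{DIK00} and
\cite{Josi}. Degtyarev, Itenberg and Kharlamov \cite{DIK04} treat much more
general finite group actions, but without the non-degeneracy condition.

Our proof rests on the remark that {\it it is enough to join generic periods,
and this can be done by moving in one hyperbolic space at a time.} While one
coordinate is generic, a root $\delta$ which obstructs the motion of the other
splits as $2\delta=a+b+d$ into three orthogonal {\it integral} eigenvectors.
The equality $a^2+b^2+d^2=-8$ then yields a reflection, for all kinds of walls
at once (Lemma \ref{reflection}). If the two periods were chosen as close as
possible in their orbits, this reflection would bring them closer, so there is
no obstruction (Lemma \ref{segments}). All other surfaces are limits of generic
ones. Thus we need no chambers in the period space, no subspaces of codimension
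two, no local finiteness of walls, no lattice criterion for degeneracy, and no
case analysis for the polarization. From the theory of K3 surfaces we use only
the Torelli theorems, surjectivity of the period map and the description of the
ample cone.

Several ingredients are borrowed. The period space is that of \cite{N79} and
\cite{NS}. The product of two reflections in Lemma \ref{reflection} comes from
\cite{NS}, and that lemma includes a shorter derivation of the case of
\cite[Lemma 2]{NS} which is needed. Taking a nearest point of an orbit is the
classical way to show that a reflection group is transitive on chambers
\cite[Ch.~V, \S 3]{Bou}. Avoiding roots by a generic choice is familiar from the
use of generic twistor lines \cite[Ch.~7]{Huy}.

One point of the statement needs care. The moduli space constructed in the proof
in \cite{NS} disregards the signs of the real and imaginary parts of the period
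separately. In other words, {\it it identifies a triplet with its complex
conjugate,} although the definition of isomorphism given there does not mention
this. (Classification up to conjugation appears explicitly in \cite{DIK04}.)
The identification changes nothing if $-\theta\in G$, which is so in all the
applications in \cite{NS}. Theorem \ref{main} gives the answer for every type,
both with and without the identification. In Sect.~\ref{example} we show that
without it the correspondence can fail to be one to one.

\section{Connected components of moduli of real K3 surfaces with a
non-symplectic involution}

\subsection{Non-degenerate triplets and integral involutions}

We recall the setting of \cite[Sect.~2.1]{NS}. A {\it root} is a lattice vector
of square $-2$. A lattice is {\it hyperbolic} if it has exactly one positive
square. We write $s_v(z)=z-2(z\cdot v)v/v^2$ for the reflection in $v$. We
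identify homology with cohomology, and denote a map and its action on homology
by the same letter.

Let $S$ be a primitive hyperbolic sublattice of an even unimodular lattice $L$
of signature $(3,19)$, with $2S^\ast\subset S$. The primitive embedding of such
an $S$ is unique up to isometries of $L$, see \cite{N79}. Fix a fundamental
chamber $\M$ for the reflections in the roots of $S$. Thus $\Int\M$ is a
connected component of the set of $h\in S\otimes\br$ which have $h^2>0$ and are
orthogonal to no root of $S$. Fix an involution $\theta$ of $S$ with
$\theta(\M)=-\M$, and let $S_\pm$ be its $(\pm1)$-eigenlattices. The set
$$
C=\Int\M\cap(S_-\otimes\br)
$$
is an open convex cone in $S_-\otimes\br$. It is not empty, since it contains
$h-\theta h$ for $h\in\Int\M$. In particular $S_+$ is negative definite.

{\it The group $G\subset O(S)$} is generated by the reflections $s_c$ such that
\begin{equation}
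\begin{gathered}
c\in S_+\cup S_-,\qquad c^2=-4,\qquad s_c(\M)=\M,\\
(c+d)/2\in L\ \text{ for some }d\in S^\perp\text{ with }d^2=-4.
\end{gathered}
\label{G}
\end{equation}
It commutes with $\theta$ and preserves $C$.

{\it A triplet of type $(S,\theta)$} is a triplet $(X,\tau,\varphi)$ together
with an isometry $j$ of $S$ onto the fixed lattice of $\tau$, such that
$\varphi j=j\theta$ and $j(\Int\M)$ contains an ample class. Since $-\varphi$
preserves ampleness, $j(C)$ then contains an ample class too. The triplet is
{\it non-degenerate} (in \cite{NS}, $(\mathcal{D}\br)$-non-degenerate) if all
classes in $j(S_-\cap\M)$ are nef. An {\it isomorphism} of triplets is a
biholomorphic map $f:X\to X'$ which commutes with both involutions and satisfies
$(j')^{-1}fj\in G$.

Let $\Mod$ be the set of isomorphism classes of triplets of type $(S,\theta)$,
and $\Mod^0$ the subset of non-degenerate ones. They carry the usual topology.
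Namely, $\tau$ and $\varphi$ act on the universal deformation of $X$, and the
fibres over their common fixed locus $B$ in the base are triplets of the same
type. We call this family the {\it local deformation} of the triplet. A subset
of $\Mod$ is open if its preimage in each such $B$ is open.

{\it The conjugate} of a triplet is obtained by replacing $j$ with $-j\theta$.
The map $\varphi$ identifies it with $(\overline X,\tau,\varphi,-j)$, where
$\overline X$ has the conjugate complex structure. Conjugation is an involutive
homeomorphism of $\Mod$ which preserves $\Mod^0$. It is the identity if
$-\theta\in G$.

{\it An integral involution} $(L,\varphi,S)$ consists of a primitive embedding
$S\subset L$ as above and an involution $\varphi$ of $L$ which extends $\theta$
and has a hyperbolic fixed lattice. An isomorphism is an isometry which commutes
with the involutions and induces an element of $G$ on $S$. The set of
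isomorphism classes is denoted by $\In(S,\theta,G)$.

For any triplet we can scale $\omega_X$ so that
$\varphi\omega_X=\overline{\omega}_X$ and $\omega_X\cdot\overline{\omega}_X=2$.
Then
\begin{equation}
\omega_X=x+iy,\quad x^2=y^2=1,\quad \varphi x=x,\quad \varphi y=-y,\quad
x,y\perp j(S).
\label{xy}
\end{equation}
The vectors $x$, $y$ and a vector of $j(C)$ span a positive $3$-space on which
$\varphi$ has eigenvalues $1,-1,-1$. So the fixed lattice of $\varphi$ is
hyperbolic, and passing to homology gives {\it the natural map}
$\Mod\to\In(S,\theta,G)$.

\begin{theorem}[Nikulin--Saito]
\label{main}
For every type $(S,\theta)$, the natural map induces a bijection from the set of
connected components of moduli of non-degenerate triplets, conjugate triplets
being identified, onto $\In(S,\theta,G)$.

More precisely, each fibre of $\Mod^0\to\In(S,\theta,G)$ is either one connected
component of $\Mod^0$ or the union of two conjugate components. If
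$-\theta\in G$, it is one component.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

Fix an integral involution $(L,\varphi,S)$. Let $T=S^\perp$, and let $T_\pm$ be
the $(\pm1)$-eigenlattices of $\varphi$ in $T$. Since $2S^\ast\subset S$, the
map $\tau$ equal to $1$ on $S$ and to $-1$ on $T$ preserves $L$. It commutes
with $\varphi$. The lattice $S_+\oplus T_+$ is hyperbolic, $S_+$ is negative
definite, and $T$ has two positive squares. Hence $T_+$ and $T_-$ are
hyperbolic. Choose one sheet $\La_\pm$ of the hyperboloid $z^2=1$ in
$T_\pm\otimes\br$. It is a hyperbolic space, possibly a point. Put
$$
\Omega=\{(x,y)\in\La_+\times\La_-\mid
\text{no root of $L$ is orthogonal to $x$, $y$ and a point of $C$}\}.
$$
Let $\Gamma$ be the group of isometries of $L$ which commute with $\varphi$,
induce an element of $G$ on $S$, and preserve $\La_+$ and $\La_-$.

Call a point of $\La_\pm$ {\it generic} if every vector of $L$ orthogonal to it
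is orthogonal to all of $T_\pm$. Call $(x,y)$ generic if $x$ and $y$ are. Only
countably many hyperplanes are excluded, so generic pairs are dense in
$\La_+\times\La_-$. They belong to $\Omega$: a root orthogonal to generic $x$
and $y$ lies in $S$, and so it is orthogonal to no point of $C$.

\begin{lemma}
\label{reflection}
Suppose that $(x,y)\in\La_+\times\La_-$ is not in $\Omega$ and that $y$ is
generic. Then there are $d\in T_+$ and $\gamma\in\Gamma$ with $d\cdot x=0$,
$d^2<0$ and $\gamma|T=s_d$.
\end{lemma}

\Proof
Take a root $\delta$ orthogonal to $x$, $y$ and some $h\in C$. Then
$\delta\perp T_-$, so $2\delta=a+b+d$, where $a$, $b$, $d$ lie in the rational
spans of $S_+$, $S_-$, $T_+$. These vectors are integral, because
$$
a=\delta+\tau\varphi\delta,\qquad b=\delta-\varphi\delta,\qquad
d=\delta-\tau\delta ,
$$
and they satisfy
\begin{equation}
a^2+b^2+d^2=-8.
\label{eight}
\end{equation}
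The lattice $S\cap h^\perp$ is even, negative definite and has no roots. It
contains $a$ and $b$, so each of them is zero or has square at most $-4$. It
does not contain $\delta$, so $d\ne0$. As $d\cdot x=0$, we get $d^2<0$. By
\eqref{eight}, one of $a$, $b$ vanishes. Thus $c=a+b$ lies in $S_+\cup S_-$, and
$(c^2,d^2)$ is $(0,-8)$, $(-6,-2)$ or $(-4,-4)$.

In the first two cases $d/2=\delta$ or $d$ is a root, and we take $\gamma=s_d$,
which is the identity on $S$. In the third case we take
$\gamma=s_\delta s_{\tau\delta}$. The roots $\delta=(c+d)/2$ and
$\tau\delta=(c-d)/2$ are orthogonal and span the same plane as $c$ and $d$, so
$\gamma=s_cs_d$. Its restriction $s_c$ to $S$ fixes $h$, hence preserves $\M$,
and belongs to $G$ by \eqref{G}. In each case $\gamma$ fixes $x$ and $y$, and it
commutes with $\varphi$ because $\varphi c=\pm c$ and $\varphi d=d$. So
$\gamma\in\Gamma$.
\QED

Replacing $\varphi$ with $\tau\varphi$ interchanges $T_+$ and $T_-$ and does not
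change $\theta$ or $\Gamma$. So the lemma also holds with the two factors
interchanged.

\begin{lemma}
\label{segments}
If $p$ and $p'$ are generic pairs, then $p$ is joined by a path in $\Omega$ to a
point of the orbit $\Gamma p'$.
\end{lemma}

\Proof
Write $p=(x,y)$ and $p'=(x',y')$. The numbers $x\cdot x'$ and $y\cdot y'$ are
the hyperbolic cosines of the distances in $\La_+$ and $\La_-$. The group
$\Gamma$ acts on $T_\pm$ by integer matrices, hence on $\La_\pm$ as a discrete
group of motions, so an orbit has only finitely many points in any ball. We may
therefore replace $p'$ with a point of its orbit, again generic, for which
$x\cdot x'+y\cdot y'$ is least. We claim that $\Omega$ then contains the two
geodesic segments
$$
[x,x']\times\{y\}\qquad\text{and}\qquad\{x'\}\times[y,y'].
$$

Suppose that $(z,y)\notin\Omega$ for some $z\in[x,x']$. Take $d$ and $\gamma$
given by Lemma \ref{reflection} for $(z,y)$. The numbers $d\cdot x$ and
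$d\cdot x'$ are non-zero because $x$ and $x'$ are generic. They have opposite
signs because $d\cdot z=0$. Since $d^2<0$,
$$
x\cdot\gamma x'=x\cdot x'-\frac{2(d\cdot x)(d\cdot x')}{d^2}<x\cdot x',
$$
while $\gamma y'=y'$. This contradicts the choice of $p'$. As $x'$ is generic,
the same argument with the factors interchanged applies to the second segment.
\QED

It remains to pass from periods to surfaces. We use the following standard facts
about projective K3 surfaces, see \cite[Chs.~6--8]{Huy}. Here
$N(X)=H_2(X,\bz)\cap\omega_X^\perp$.

\medskip

(A) {\it The ample cone} is a connected component of the set of
$h\in N(X)\otimes\br$ which have $h^2>0$ and are orthogonal to no root of
$N(X)$.

(B) {\it Global Torelli theorem} \cite{PS}. An isometry
$H_2(X,\bz)\to H_2(X',\bz)$ which takes $\bc\omega_X$ to $\bc\omega_{X'}$, and
some ample class to an ample class, is induced by a unique isomorphism
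$X\to X'$.

(C) {\it Surjectivity of the period map} \cite{Kul}. Let
$\omega\in L\otimes\bc$ and $h\in L$ satisfy $\omega^2=\omega\cdot h=0$,
$\omega\cdot\overline\omega>0$ and $h^2>0$, and let no root be orthogonal to
both. Then there is a K3 surface $X$ with an identification $H_2(X,\bz)=L$ under
which $\omega_X\in\bc\omega$ and $h$ is ample.

(D) {\it Local Torelli theorem.} The period map identifies the base of the
universal deformation of $X$ with a neighbourhood of $\bc\omega_X$ in the
projective quadric $\omega^2=0$.

\medskip

A {\it marking} of a triplet is an isometry $\xi:H_2(X,\bz)\to L$ with
$\xi\varphi=\varphi\xi$ and $\xi j\in G$. It automatically commutes with $\tau$.
We say that it has {\it period} $(x,y)\in\La_+\times\La_-$ if
$\xi\omega_X\in\bc(x+iy)$.

\begin{lemma}
\label{torelli}
For $p\in\Omega$ there is exactly one point $F(p)\in\Mod$ which admits a marking
with period $p$. It belongs to $\Mod^0$.
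\end{lemma}

\Proof
Let $p=(x,y)$. Apply (C) to $\omega=x+iy$ and any $h\in C\cap S$. On the
resulting surface $X$ the whole cone $C$ is ample by (A), since it is connected,
contains $h$, and meets no hyperplane orthogonal to a root of $N(X)$. We have
$$
\tau\omega=-\omega,\quad \tau h=h,\qquad
\varphi\omega=\overline\omega,\quad \varphi h=-h.
$$
By (B), $\tau$ and $\varphi$ are induced by isomorphisms $X\to X$ and
$X\to\overline X$. By uniqueness in (B), these maps are commuting involutions.
We get a triplet, with $j$ the inclusion. It is non-degenerate, since
$S_-\cap\M$ lies in the closure of $C$.

Let $\xi$ be a marking with period $p$ of another triplet $X'$. It takes an
ample class in $j'(C)$ into $C$, hence to an ample class of $X$. By (B) it is
induced by an isomorphism $X'\to X$. This commutes with the involutions, again
by uniqueness, and so it is an isomorphism of triplets.
\QED

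Let $\Fib\subset\Mod$ be the fibre of the natural map over the class of
$(L,\varphi,S)$, that is, the set of triplets which admit a marking. A marking
extends over a local deformation. Hence all fibres of the natural map are open,
and so they are also closed.

If $\xi$ is a marking, then \eqref{xy} gives $\xi\omega_X\in\bc(x\pm iy)$ for
some $p=(x,y)\in\La_+\times\La_-$. The isometry $-\varphi\xi$ is a marking of
the conjugate triplet, and it has the opposite sign here. Thus $\Fib$ is
invariant under conjugation, and each point of $\Fib$, or its conjugate, has a
marking with some period $p$.

The involutions act on the quadric in (D) by $\omega\mapsto\tau\omega$ and
$\omega\mapsto\varphi\overline\omega$. So periods identify the base $B$ of the
local deformation of such a marked triplet with a neighbourhood of $p$ in
$\La_+\times\La_-$. By Lemma \ref{torelli}, the fibre over $q\in B\cap\Omega$ is
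$F(q)$. It follows that $F:\Omega\to\Fib\cap\Mod^0$ is continuous, and that the
points $F(q)$ with $q$ generic, together with their conjugates, are dense in
$\Fib$.

Composing a marking with $\gamma\in\Gamma$ shows that $F(\gamma q)=F(q)$. By
Lemma \ref{segments}, all the points $F(q)$ with $q$ generic therefore lie in
one connected component $Z$ of $\Mod^0$. As $\Fib$ is open and closed, it
contains $Z$ and the conjugate component. The union of these two components is
closed and dense in $\Fib\cap\Mod^0$, so it equals $\Fib\cap\Mod^0$. This proves
Theorem \ref{main}.
\QED

The last paragraph applies equally with $\Mod$ in place of $\Mod^0$. So the
theorem remains true if degenerate triplets are admitted, as was also noted in
\cite{NS}.

\subsection{Connected components of moduli of real DPN-pairs}

The quotient $X/\{1,\tau\}$, with its branch curve and its real structure, is
called a real right DPN-pair. In \cite[Sect.~2.2]{NS} the moduli of
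non-degenerate pairs of type $(S,\theta)$ are obtained from those of
non-degenerate triplets by identifying $(X,\tau,\varphi)$ with
$(X,\tau,\tau\varphi)$. The substitution $\varphi\mapsto\tau\varphi$ is a
homeomorphism of $\Mod^0$ which commutes with conjugation and with the natural
map. Hence we recover \cite[Theorem 7]{NS}.

\begin{corollary}
Connected components of moduli of non-degenerate real right DPN-pairs of type
$(S,\theta)$, conjugate pairs being identified, correspond bijectively to orbits
of $\varphi\mapsto\tau\varphi$ in $\In(S,\theta,G)$.
\end{corollary}

\section{Example: Two conjugate components of moduli for a lattice $S$ of
rank $20$}
\label{example}

Here we show that conjugation cannot be omitted from Theorem \ref{main}. Let $U$
be the even unimodular lattice of signature $(1,1)$, and let $E_8$ be negative
definite. Write $L=U\oplus U\oplus K$ with $K=U\oplus E_8\oplus E_8$. Let
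$u_1,v_1$ and $u_2,v_2$ be bases of the first two summands with
$u_i^2=v_i^2=0$ and $u_i\cdot v_i=1$. Let $\varphi$ interchange these two bases
and act as $-1$ on $K$. Its fixed lattice is spanned by $u_1+u_2$ and $v_1+v_2$,
and is hyperbolic. Put $e_i=u_i-v_i$, $t_i=u_i+v_i$ and
$$
S=\bz e_1\oplus\bz e_2\oplus K,\qquad \theta=\varphi|S,\qquad
T=S^\perp=\bz t_1\oplus\bz t_2 .
$$
Then $S$ is primitive and hyperbolic, and $2S^\ast\subset S$. The lattice
$S_+=\bz(e_1+e_2)$ has no roots, so no root of $S$ is orthogonal to all of
$S_-$. Hence $S_-\otimes\br$ meets the interior of some chamber $\M$, and
$\theta(\M)=-\M$. The group $G$ is trivial by \eqref{G}, because $T$ is positive
definite.

\begin{proposition}
For this type, the fibre of $\Mod^0\to\In(S,\theta,G)$ over $(L,\varphi,S)$
consists of two connected components.
\end{proposition}

\Proof
Since $T$ has rank $2$, the base of every local deformation is a point, and
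$\Mod$ is discrete. The set $\Omega$ is a single point $(x,y)$. Let $X$ be the
triplet $F(x,y)$. By Theorem \ref{main} we need only show that it is not
isomorphic to its conjugate.

Such an isomorphism would be an automorphism $f$ of $X$ which commutes with
$\varphi$ and acts as $-\theta$ on $S$. It acts by a sign on each of
$T_\pm=\bz(t_1\pm t_2)$. The two signs agree, because $f$ preserves
$\bc(x+iy)$. Therefore
$$
2f(u_1)=f(t_1+e_1)=\pm t_1-e_2 .
$$
The right hand side is not in $2L$, a contradiction.
\QED

\end{document}
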